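\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\Bethe}{\mathfrak B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Jackson-type integrals of elliptic Bethe vectors and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Takebe's theorem that a Jackson-type integral of
Bethe vectors of an XYZ-type spin chain solves an elliptic analogue of the
$q$-Knizhnik-Zamolodchikov equations. The cancellation of unwanted terms is
replaced by interpolation in one spectral parameter.
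\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a short proof of the main theorem of Takebe \cite{take}:
for arbitrary spins, a Jackson-type integral of Bethe vectors of an XYZ-type
chain solves an elliptic analogue of the $q$-KZ equations \cite{fre-resh}.

Takebe's argument follows that of Reshetikhin \cite{resh} for XXZ-type
chains. Its core is a formula, going back to Izergin and Korepin
\cite{ize-kor}, which expresses the Bethe vector of a chain through those of
two subchains. To prove it, one moves the operators $A$ and $D$ through
products of $B$'s by a formula of Takhtajan and Faddeev \cite{takh-fad}, and
cancels the unwanted terms that arise. The resulting coordinates of elliptic
Bethe vectors were written down by Felder and Varchenko \cite{fel-var}.
Later derivations of such formulae \cite{bor-pet}, \cite{bor} also go through
the commutation relations. Felder, Tarasov and Varchenko \cite{ftv} instead
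start from the coordinates and build the $R$ matrices out of them. To reach
Takebe's theorem by that route one must still identify both the vectors and
the $R$ matrices.

There is another way to compute such quantities, the interpolation method of
Korepin \cite{kor} and Izergin \cite{ize}. It was applied to the elliptic
domain wall partition function in \cite{ros} and \cite{prs}. Motegi
\cite{mot} used it to find the coordinates of Bethe vectors of spin $1/2$
chains, by interpolating in the spectral parameter of the last site. We
borrow this idea. For spin $1/2$ the last site freezes at an interpolation
point and drops out. For higher spins it stays, in a state which is no longer
a pseudo-vacuum.

We deal with this by allowing any state at the last site from the start.
The induction then closes after a comparison of two monomials, and unwanted
terms never appear. The commutation relations of $A$ and $D$ with $B$ and the
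Takhtajan-Faddeev formula are not used, and no addition formula for theta
functions has to be checked.

\medskip
Section 1 lists the standard facts that we use, and Section 2 recalls the
difference equations. The theorem is stated and proved in Section 3. An
elementary lemma on theta functions is proved in the appendix.

\section{Path vectors and twisted operators}

The material of this section comes from \cite{bax}, \cite{takh-fad},
\cite{djkmo} and \cite{take:95}. The normalization is that of
\cite[\S1]{take}.

Let $\theta(u)=\theta_{11}(u;\tau)$ and let $\eta=r'/r$ be a reduced fraction
with $2\eta\notin\Z$. Put
\[
 [u]=\frac{\theta(u)}{\theta(2\eta)},\quad
 \alpha^l(u)=[u+2l\eta],\quad
 \delta^l(u)=[u-2l\eta],\quad
 g(u)=\frac{\theta(u-2\eta)}{\theta(u)},
\]
and $\lam_a=\lam_0+2a\eta$ for $a\in\Z$. We take $\lam_0$ generic, in
particular outside $\mathbb Q+\mathbb Q\tau$. The identities below are
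meromorphic in $\lam_0$, so nothing is lost.

\subsection*{One site}
Let $V^l$ be the spin $l$ representation of the Sklyanin algebra
\cite{skl} and $L(u)$ its $L$ operator on $\C^2\otimes V^l$. For integers
$a,b$ with $m=(b-a)/2\in\{-l,-l+1,\dots,l\}$, write
$|a,b\rangle=\phi^{(l)}_{\lam_a,\lam_b}(v)\in V^l$ for the intertwining
vector with spectral parameter $v$. We call $m$ its \emph{weight} and put
$\mu=(\lam_a+\lam_b)/2$. A vector of weight $l$ is a \emph{local
pseudo-vacuum}.

Let $M_\lam(u)$ be Baxter's $2\times2$ gauge matrix. The entries
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
of $M_{\lam_b}(u)^{-1}L(u-v)M_{\lam_a}(u)$ act as follows:
\begin{equation}\label{action}
\begin{aligned}
 \alpha(u)|a,b\rangle&=[u-v+2m\eta]\,
   \frac{\theta(\mu+2l\eta)}{\theta(\lam_b)}\,|a-1,b-1\rangle,\\
 \beta(u)|a,b\rangle&=[u-v+\mu]\,
   \frac{\theta(2(l+m)\eta)}{\theta(\lam_a)\theta(\lam_b)}\,|a+1,b-1\rangle,\\
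 \gamma(u)|a,b\rangle&=[u-v-\mu]\,\theta(2(m-l)\eta)\,|a-1,b+1\rangle,\\
 \delta(u)|a,b\rangle&=[u-v-2m\eta]\,
   \frac{\theta(\mu-2l\eta)}{\theta(\lam_a)}\,|a+1,b+1\rangle.
\end{aligned}
\end{equation}
Thus $\alpha$ keeps $m$ and lowers $\mu$ by $2\eta$, while $\beta$ keeps
$\mu$ and lowers $m$ by $1$. On a local pseudo-vacuum $\gamma$ vanishes, and
the coefficients of $\alpha$ and $\delta$ are $\alpha^l(u-v)$ and
$\delta^l(u-v)$.

\subsection*{The chain}
Consider $N$ sites with spins $l_n$ and spectral parameters $z_n$, and let
$\calH=V^{l_1}\otimes\dots\otimes V^{l_N}$. When the $z_n$ are permuted or
shifted, each carries its spin along. A \emph{path vector} is
\[
 |\vec a\rangle=|a_0,a_1\rangle\otimes|a_1,a_2\rangle\otimes\dots\otimes
 |a_{N-1},a_N\rangle\in\calH .
\]
For generic $\vec z$ the path vectors with a given $a_N$ form a basis of
$\calH$. The \emph{pseudo-vacuum} $\Omega_a$ is the path vector with $a_0=a$
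whose factors are all local pseudo-vacua.

Let $T(u)=L_N(u-z_N)\cdots L_1(u-z_1)$, and let $B_{b,a}(u)$ and $D_{b,a}(u)$
be the upper and lower entries in the second column of
$M_{\lam_b}(u)^{-1}T(u)M_{\lam_a}(u)$. As in \eqref{action} we drop the
indices, and let each operator read them off the vector on which it acts:
$B(u)|\vec a\rangle=B_{a_N,a_0}(u)|\vec a\rangle$. In other words, paths are
treated as basis symbols. The matrix elements are then sums of products of
the coefficients in \eqref{action}, so they are entire in $\vec z$.

Mark by a prime the objects attached to the first $N-1$ sites. Matrix
multiplication and $\gamma|a,a+2l\rangle=0$ give
\begin{align}
 B(u)&=B'(u)\otimes\alpha(u)+D'(u)\otimes\beta(u),\label{coprod}\\
 D(u)\Omega_a&=\prod_{n=1}^N\delta^{l_n}(u-z_n)\;\Omega_{a+1}.\label{D-vac}
\end{align}
We need only one of the commutation relations of \cite{takh-fad}, namely
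\begin{equation}\label{BB}
 B(u_1)B(u_2)=B(u_2)B(u_1).
\end{equation}
As an identity of matrix elements it extends from generic $\vec z$ to all
$\vec z$ by continuity.

\subsection*{$R$ matrices}
Let $\check R_n=P_{n,n+1}R^{l_n,l_{n+1}}(z_n-z_{n+1})$, where $R^{l,l'}$ is
the fused elliptic $R$ matrix and $P$ is the flip. Let $s_n\vec z$ be
$\vec z$ with $z_n$ and $z_{n+1}$ exchanged. The operator $\check R_n$ sends
a path vector for $\vec z$ to a combination of path vectors for $s_n\vec z$
with the same ends, and
\begin{equation}\label{RT}
 \check R_nT(u;\vec z)=T(u;s_n\vec z)\check R_n,\qquad
 \check R_n\Omega_a(\vec z)=\Omega_a(s_n\vec z).
\end{equation}
The first relation is the Yang-Baxter equation, because $R^{1/2,l}(u)$ is
proportional to $L(u+\eta)$. The second is the normalization of $R^{l,l'}$.

\section{Difference equation}

Assume that $M=l_1+\dots+l_N$ is an integer, that $\vec z$ is generic, and
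fix $c\in\C$ and $\kappa\ne0$. For a closed path $\vec a$, that is, one with
$a_0=a_N$, consider the function
\[
 e_{\vec a}(\vec z):\ \Z/r\Z\ni\nu\longmapsto
 e^{2\pi ia_0\nu\eta}\,|\vec a\rangle\in\calH .
\]
It does not change when $r$ is added to all the $a_n$. Taken modulo this
shift, the $e_{\vec a}(\vec z)$ form a basis of the \emph{space of Bethe
vectors} $\Bethe_{\vec z}$. The operator $\check R_n$ maps
$\Bethe_{\vec z}$ to $\Bethe_{s_n\vec z}$.

Denote the rotated data by
\[
 \vec z^{\,*}=(z_N+\kappa,z_1,\dots,z_{N-1}),\qquad
 \vec a^{\,*}=(a_{N-1},a_0,a_1,\dots,a_{N-1}).
\]
The \emph{boundary operator} $Z:\Bethe_{\vec z}\to\Bethe_{\vec z^{\,*}}$ is
given by
\begin{equation}\label{Z}
 Z\,e_{\vec a}(\vec z)=e^{c(a_N-a_{N-1}-2l_N)}\,e_{\vec a^{\,*}}(\vec z^{\,*}).
\end{equation}
With $\vec z_j=(z_1,\dots,z_j+\kappa,\dots,z_N)$, Takebe's system for
$f(\vec z)\in\Bethe_{\vec z}$ is
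\begin{equation}\label{system}
 f(\vec z_j)=A_j(\vec z)f(\vec z),\qquad
 A_j(\vec z)=\check R_{j-1}\cdots\check R_1\,Z\,
             \check R_{N-1}\cdots\check R_j,
\end{equation}
for $j=1,\dots,N$. Each factor is taken at the parameters produced by the
factors to its right. So $A_j$ carries $z_j$ to the last place, rotates the
chain, and carries $z_j+\kappa$ from the first place back to the $j$-th.

\section{Jackson-type integral}

Let $F^l$ and $\Phi$ be any (say, meromorphic) solutions of
\begin{equation}\label{F-Phi}
 F^l(u+\kappa)\,\alpha^l(u+\kappa)=F^l(u)\,\delta^l(u),\qquad
 \Phi(u+\kappa)\,g(u+\kappa)=\Phi(u)\,g(-u).
\end{equation}
For $\vec t=(t_1,\dots,t_M)$ put\footnote{The exponential is printed as
$e^{c\sum t_i}$ in \cite[(3.12)]{take}. This is a misprint: equation (3.18)
there requires a factor which is multiplied by $e^{-2c}$ under
$t_i\mapsto t_i+\kappa$, and any such exponential will do. Numbers refer to
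the arXiv version.}
\begin{align*}
 \varphi(\vec z\,|\,\vec t\,)&=e^{-2c(t_1+\dots+t_M)/\kappa}
   \prod_{i<j}\Phi(t_i-t_j)\prod_{i=1}^M\prod_{n=1}^NF^{l_n}(t_i-z_n),\\
 \Psi(\vec z\,|\,\vec t\,)&=\sum_{a=0}^{r-1}e^{2\pi ia\nu\eta}\,
   B(t_1)\cdots B(t_M)\,\Omega_{a-M}\in\Bethe_{\vec z},
\end{align*}
and $G=\varphi\Psi$. For $J\subset\{1,\dots,M\}$ let $\one_J\in\Z^M$ be its
indicator vector.

\begin{defn}
A subset $\calC$ of a lattice $\vec x+\kappa\Z^M$ is a \emph{cycle} for a
function $H$ if the sums $\sum_{\vec t\in\calC}H(\vec t+\kappa\vec n)$ exist
and do not depend on $\vec n\in\Z^M$.
\end{defn}

\begin{thm}[Takebe]\label{main}
For each $j$ the integrand splits into terms $H_{j,J}$,
$J\subset\{1,\dots,M\}$, given by \eqref{H} below, so that
\begin{equation}\label{exact}
 A_j(\vec z)G(\vec z\,|\,\vec t\,)=\sum_JH_{j,J}(\vec t\,),\qquad
 G(\vec z_j\,|\,\vec t\,)=\sum_JH_{j,J}(\vec t-\kappa\one_J).
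\end{equation}
Hence
\[
 f(\vec z)=\sum_{\vec t\in\calC}\varphi(\vec z\,|\,\vec t\,)\Psi(\vec z\,|\,\vec t\,)
\]
solves \eqref{system} whenever $\calC$ is a cycle for the integrand, term by
term.
\end{thm}

\begin{rem}
This is Theorem 3.2 of \cite{take}. The cycle condition is worded there for
$\varphi\Psi$, and the proof applies it to each of these same terms, in
equation (3.18). Compare \cite[Remark 1.5.3]{tar-var}. In
Proposition \ref{total} we also treat cycles for which the condition is known
only for the total $\varphi\Psi$.
\end{rem}

The second assertion follows by summing \eqref{exact} over $\calC$. As in
\cite{resh} and \cite{take}, we begin the proof of \eqref{exact} by removing
the $R$ matrices. The gauge matrices act only on $\C^2$, and $\varphi$ is
symmetric in the sites. So \eqref{RT} gives
\begin{equation}\label{exchange}
 \check R_nG(\vec z\,|\,\vec t\,)=G(s_n\vec z\,|\,\vec t\,).
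\end{equation}
It is therefore enough to find, for every ordering of the sites, functions
$G_J$ with
\begin{equation}\label{cyclic}
 G(\vec z\,|\,\vec t\,)=\sum_JG_J(\vec z\,|\,\vec t\,),\qquad
 G(\vec z^{\,*}|\,\vec t\,)=\sum_JZ\,G_J(\vec z\,|\,\vec t-\kappa\one_J).
\end{equation}
Indeed, \eqref{exact} then holds by \eqref{exchange} with
\begin{equation}\label{H}
 H_{j,J}(\vec t\,)=\check R_{j-1}\cdots\check R_1\,Z\,
 G_J(z_1,\dots,z_{j-1},z_{j+1},\dots,z_N,z_j\,|\,\vec t\,).
\end{equation}

\subsection*{Interpolation at the last site}
Write $X(t_I)=\prod_{i\in I}X(t_i)$. The order of the factors is irrelevant
in each product below. For $B'$ and $D'$ this follows from \eqref{BB} and
\eqref{D-vac}. For $\alpha$ and $\beta$ it holds because $\alpha$ keeps $m$
and $\beta$ keeps $\mu$.

\begin{lem}\label{key}
Let $N\ge2$. Let $\xi=|a,b\rangle$ be any intertwining vector at the last
site, and let $\Omega'$ be the pseudo-vacuum of the other sites with right
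end $a$. Then for every $s\ge0$
\begin{multline}\label{order}
 B(t_1)\cdots B(t_s)(\Omega'\otimes\xi)\\
 =\sum_{I\sqcup J=\{1,\dots,s\}}\ \prod_{i\in I,\,j\in J}g(t_i-t_j)\;
 B'(t_I)D'(t_J)\Omega'\otimes\beta(t_J)\alpha(t_I)\xi .
\end{multline}
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Take the $t_i$
generic. Put $v=z_N$, $l=l_N$, and let $m,\mu$ be those of $\xi$. Expand the
left hand side by \eqref{coprod} and compare the coefficients of a fixed
path. If the last step of this path has weight $m-k$, then each contributing
term, on either side, applies to $\xi$ a word in $k$ letters $\beta$ and
$s-k$ letters $\alpha$. For $k=0$ the two sides consist of the same single
term, so let $k\ge1$.

By \eqref{action}, each word depends on $v$ through a product
$\prod_{i=1}^s\theta(x_i-v)$. Here $x_i=t_i+2m\eta$ for a letter $\alpha$ and
$x_i=t_i+\mu$ for a letter $\beta$, less $2\eta$ for every letter of the
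other kind applied earlier. Each of the $k(s-k)$ pairs of unlike letters is
counted once. Since $\mu-2m\eta=\lam_a$, all words have the same sum
\[
 \sum_ix_i=\sum_i(t_i+2m\eta)+k\lam_{a-s+k},
\]
and $k\lam_{a-s+k}\notin\Z+\Z\tau$. By Lemma \ref{interp} it suffices to
check the equality at the $s$ points $v=t_i+2m\eta$. Both sides are symmetric
in $t_1,\dots,t_s$, so we may take $v=t_s+2m\eta$.

At this point \eqref{action} gives, for every $|p,q\rangle$ of weight $m$,
\[
 \alpha(t_s)|p,q\rangle=0,\qquad
 \beta(t_s)|p,q\rangle=\frac{[2(l+m)\eta]}{\theta(\lam_q)}\,|p+1,q-1\rangle .
\]
Consequently
\begin{align*}
 \alpha(u)\beta(t_s)|p,q\rangle&=[u-t_s-2\eta]\,K\,|p,q-2\rangle,\\
 \beta(t_s)\alpha(u)|p,q\rangle&=[u-t_s]\,K\,|p,q-2\rangle,
\end{align*}
with the same constant
$K=[2(l+m)\eta]\,\theta(\lam_p+2(l+m)\eta)/(\theta(\lam_q)\theta(\lam_{q-1}))$.
Since $\alpha$ keeps the weight, we can iterate and obtain
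\begin{equation}\label{pass}
 \alpha(t_I)\beta(t_s)\xi=\prod_{i\in I}g(t_i-t_s)\;\beta(t_s)\alpha(t_I)\xi
 \qquad(s\notin I).
\end{equation}

Now $\alpha(t_s)\xi=0$, so the left hand side of \eqref{order} equals
\[
 B(t_1)\cdots B(t_{s-1})\bigl(D'(t_s)\Omega'\otimes\beta(t_s)\xi\bigr).
\]
Here $D'(t_s)\Omega'$ is a multiple of a pseudo-vacuum, and $\beta(t_s)\xi$
is zero or a multiple of an intertwining vector. The induction hypothesis
applies, and by \eqref{pass} it yields exactly the terms of the right hand
side with $s\in J$. The terms with $s\in I$ vanish, again because
$\alpha(t_s)\xi=0$.
\end{proof}

\subsection*{Rotation of the chain}
For $k=l-(q-p)/2$ define $\psi^l_{p,q}$ by applying $k$ operators $\beta$ to
a local pseudo-vacuum:
\[
 \beta(u_1)\cdots\beta(u_k)|p-k,q+k\rangle
 =\psi^l_{p,q}(u_1-v,\dots,u_k-v)\,|p,q\rangle .
\]
By \eqref{action} this coefficient is indeed a symmetric function of the
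differences $u_i-v$. It does not change when $r$ is added to both $p$ and
$q$.

Apply Lemma \ref{key}, with $\xi$ a local pseudo-vacuum, to the sites
$N,N-1,\dots,2$ in turn. At site $1$ we simply have $B=\beta$. Put
$\sigma(i)=n$ if $t_i$ ends up in an operator $\beta$ at site $n$. Evaluating
$\alpha$ and $D'$ on the pseudo-vacua, we get
\begin{equation}\label{coord}
 \Psi(\vec z\,|\,\vec t\,)=\sum_{(\vec a,\sigma)}w_\sigma\prod_{n=1}^N
 \psi^{l_n}_{a_{n-1},a_n}\bigl((t_i-z_n)_{\sigma(i)=n}\bigr)\;
 e_{\vec a}(\vec z),
\end{equation}
where
\[
 w_\sigma=\prod_{\sigma(i)<\sigma(j)}g(t_i-t_j)\;
 \prod_{i=1}^M\Bigl(\prod_{n<\sigma(i)}\delta^{l_n}(t_i-z_n)
                    \prod_{n>\sigma(i)}\alpha^{l_n}(t_i-z_n)\Bigr).
\]
The sum runs over closed paths $\vec a$ modulo $r$ and maps
$\sigma:\{1,\dots,M\}\to\{1,\dots,N\}$ with
$\#\sigma^{-1}(n)=l_n-(a_n-a_{n-1})/2$ for all $n$.

Let $G_J$ be $\varphi$ times the part of \eqref{coord} with
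$\sigma^{-1}(N)=J$. The first equation of \eqref{cyclic} is then clear. For
the second, let $\sigma^*=\sigma+1$ modulo $N$. The map
$(\vec a,\sigma)\mapsto(\vec a^{\,*},\sigma^*)$ is a bijection from the terms
of $G(\vec z\,|\,\cdot)$ to those of $G(\vec z^{\,*}|\,\cdot)$. Compare the
coefficient of the term $(\vec a,\sigma)$ at $(\vec z\,|\,\vec t\,)$ with
that of $(\vec a^{\,*},\sigma^*)$ at $(\vec z^{\,*}|\,\vec t+\kappa\one_J)$,
where $J=\sigma^{-1}(N)$.

The variables $z_N$ and $t_j$ ($j\in J$) move together from the last place to
the first, and all of them are shifted by $\kappa$. Since $a_0=a_N$, each
site keeps its two heights, so the factors $\psi$ do not change. Neither does
the factor of $\varphi w_\sigma$ attached to a pair of variables which both
move or both stay. The remaining pairs, with $i\notin J$, $j\in J$ and $n<N$,
contribute as follows:
\[
\renewcommand{\arraystretch}{1.25}
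\begin{array}{l|l|l}
 u&\text{before}&\text{after}\\ \hline
 t_j-z_n&F^{l_n}(u)\,\delta^{l_n}(u)&F^{l_n}(u+\kappa)\,\alpha^{l_n}(u+\kappa)\\
 t_i-z_N&F^{l_N}(u)\,\alpha^{l_N}(u)&F^{l_N}(u-\kappa)\,\delta^{l_N}(u-\kappa)\\
 t_j-t_i\ \ (j<i)&\Phi(u)\,g(-u)&\Phi(u+\kappa)\,g(u+\kappa)\\
 t_i-t_j\ \ (i<j)&\Phi(u)\,g(u)&\Phi(u-\kappa)\,g(\kappa-u)
\end{array}
\]
In each row the two entries are equal, by \eqref{F-Phi} at $u$ or at
$u-\kappa$. Finally, the exponential in $\varphi$ is multiplied by
$e^{-2c\#J}=e^{c(a_N-a_{N-1}-2l_N)}$, which is the factor in \eqref{Z}. This
proves \eqref{cyclic}, and with it Theorem \ref{main}. \qed

\subsection*{Cycles}
Any term-by-term argument, including that of \cite{take}, needs the sums of
the separate terms to exist. If they converge absolutely, the cycle condition
is needed only for the total integrand.

\begin{prop}\label{total}
Suppose that the $H_{j,J}$ are absolutely summable on
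$\Gamma=\vec x+\kappa\Z^M$, and that $\calC\subset\Gamma$ is a cycle for
$G(\vec z\,|\,\cdot)$ and $G(\vec z_j\,|\,\cdot)$. Then
$f(\vec z_j)=A_j(\vec z)f(\vec z)$.
\end{prop}

\begin{proof}
By \eqref{exact}, the functions $A_j(\vec z)G(\vec z\,|\,\cdot)$ and
$G(\vec z_j\,|\,\cdot)$ are absolutely summable on $\Gamma$ and have the same
sum $S$. Let $H$ be either of them. Averaging the cycle condition over
$\vec n$ in a cube $Q\subset\Z^M$ gives
\[
 \sum_{\vec t\in\calC}H(\vec t\,)=\sum_{\vec t\in\Gamma}\rho_Q(\vec t\,)H(\vec t\,),
 \qquad
 \rho_Q(\vec t\,)=\frac{\#\{\vec n\in Q:\vec t-\kappa\vec n\in\calC\}}{\#Q}.
\]
As $Q$ grows, $\rho_Q(\vec t\,)-\rho_Q(\vec x)\to0$ for each $\vec t$. Choose
a sequence of growing cubes along which $\rho_Q(\vec x)$ has a limit $\rho$.
By dominated convergence both sums over $\calC$ equal $\rho S$.
\end{proof}

\section{Comments}

Formula \eqref{coord} is not new. Up to conventions it is the formula of
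Felder and Varchenko \cite[Theorem 4]{fel-var}, and for a pseudo-vacuum $\xi$
Lemma \ref{key} is a special case of \cite[Lemma 3.4]{take}. The pairing of
terms by the shift $\kappa\one_J$ is also the one used in \cite{take}. The
simplification lies in the proof of Lemma \ref{key}. An unwanted term in the
exchange of $\alpha(u)$ with $\beta(t_s)$ would contain the factor
$\alpha(t_s)\xi$, and the interpolation point is chosen to be its zero.

The existence of solutions of \eqref{F-Phi} and of cycles is a separate
question, for which we refer to the end of \cite[\S3]{take}. The identity
\eqref{exact} involves no summation over $\vec t$. It can therefore be used
with any integration procedure that is invariant under the shifts
$\kappa\one_J$.

\appendix
\section{Review of theta functions}

The function $\theta$ is odd and entire, its zeros are simple and form the
lattice $\Lambda=\Z+\Z\tau$, and
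\[
 \theta(u-1)=-\theta(u),\qquad
 \theta(u-\tau)=-e^{-\pi i\tau+2\pi iu}\,\theta(u).
\]
The following fact is classical.

\begin{lem}\label{interp}
Let $h(v)$ be a linear combination of products $\prod_{i=1}^s\theta(x_i-v)$,
all with the same sum $X=\sum_ix_i$. Suppose that $h$ vanishes at points
$v_1,\dots,v_s$ which are distinct modulo $\Lambda$, and that
$d=X-\sum_iv_i\notin\Lambda$. Then $h=0$.
\end{lem}

\begin{proof}
The quotient $h(v)/\prod_i\theta(v_i-v)$ is entire and has period $1$. It is
multiplied by $e^{2\pi id}$ under $v\mapsto v+\tau$. Its Fourier coefficients
therefore satisfy $(e^{2\pi in\tau}-e^{2\pi id})h_n=0$, so they all vanish.
\end{proof}

\end{document}
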